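# Delocalization at arbitrarily strong disorder in a family of 3D Lieb lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** When only the cube sites of a 3D Lieb lattice are disordered, numerical studies find mobility edges that seem to diverge at the flat bands. We prove two forms of this delocalization for uniform disorder of any strength $W$. First, eigenvectors near a flat band spread over the whole sample, for sample sizes beyond every power of the inverse distance to that band. Second, on the infinite lattice, the averaged mean-square displacement at time $\tau$ is at least $\tau^{1-o(1)}$. Both results follow from a new resolvent estimate for the 3D Anderson model with coupling $\lambda$, valid down to distances of order $\lambda^2$ from the band edge. We do not prove absolutely continuous spectrum.

## I. Introduction

A random potential can confine a quantum particle [1]. On the cubic lattice it does so at every energy once the disorder is strong enough [2]. Flat-band lattices support a second kind of confinement, since interference produces compact localized states (CLS) without any disorder.

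The two mechanisms meet in the 3D Lieb lattices $\mathcal L_3(n)$. Disorder on all sites destroys the CLS and gives bounded mobility edges [3]. Liu, Danieli, Zhong and Römer [4] disordered only the cube sites, which leaves the CLS intact. Their data indicate extended states near the flat bands at every disorder strength examined.

Such data cannot exclude a large but finite localization length. In 1D polymer models this length diverges as a power at special energies [5]. Elgart and Sodin [6] considered the same scenario plausible for certain potentials supported on a sublattice. They, and Hislop, Kirsch and Krishna [7], obtained growth of position moments from solutions that vanish on the random sites. To our knowledge, these methods do not give diffusive growth of the mean-square displacement.

Much more is now known for the weakly disordered Anderson model. Diffusion was derived slightly beyond the kinetic time in Refs. [8,9]. OpenAI [10] reports absolutely continuous spectrum on a fixed energy interval, and Gao [11] proposes a proof of diffusion there. Yang and Yin [12] prove complete delocalization in the bulk on tori of any size polynomial in $1/\lambda$. The results of Refs. [10–12] stay a fixed distance from the band edge. For the Lieb lattices this restricts them to small $W$, because every flat band corresponds to a band edge of the effective Anderson model.

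Here we treat the band-edge regime, and thereby every $W$. We use a characteristic flow [13,12]. The idea of following the squared resolvent entries, their fourth moments and the associated Laplacian comes from Refs. [9,10], as explained in Ref. [12]. The new obstacle is that $\operatorname{Re}G_{xx}$ can fluctuate by as much as the size of $\operatorname{Im}G_{xx}$. We overcome it by showing that these fluctuations average out on a scale over which the resolvent is smooth. The same argument handles uniform disorder directly; a related cancellation appears in Ref. [11]. Our proofs do not assume any result of Refs. [8–12].

Section II defines the models and states the resolvent estimate. Section III derives the results, and Sec. IV concludes. The Supplemental Material proves the estimate.

## II. Models and Methods

### A. The extended Lieb models in 3D

The lattice $\mathcal L_3(n)$ has *cube* sites $x\in\mathbb Z^3$ and a chain of $n$ *Lieb* sites on each bond. The Hamiltonian $H$ has nearest-neighbor hopping $-1$. Its potential is zero on Lieb sites and $\sigma V_x$ on cube sites. Here $\sigma=W/\sqrt{12}$, and the $V_x$ are independent and uniform on $[-\sqrt3,\sqrt3]$. This is the model of Ref. [4].

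We write $H_L$ for the periodic version with $L^3$ unit cells, $L$ even. The flat bands lie at $E_j=-2\cos\theta_j$, where $\theta_j=j\pi/(n+1)$ and $1\le j\le n$.

### B. Reduction to the cube sites

Eliminating the chains is a standard step; see Ref. [14] for a quasiperiodic 2D case. Let $c_{-1}=0$, $c_0=1$ and $c_{i+1}=-Ec_i-c_{i-1}$. Fix a flat band, put $\varsigma=c_{n-1}(E_j)=\pm1$, and define

$$a(E)=-\varsigma c_n,\qquad b(E)=6-\varsigma(Ec_n+6c_{n-1}).$$

Let $-\Delta\ge0$ be the Laplacian of the cubic lattice.

**Lemma 1.** *For complex $E$ with $a(E)\ne0$, the Schur complement of $H-E$ on the cube sites is*

$$a^{-1}(-\Delta+\sigma aV-b),\tag{1}$$

*up to conjugation by the signs $(-\varsigma)^{x_1+x_2+x_3}$.*

*Proof.* On the chain from $x$ to $y$ the eigenvalue equation gives

$$\psi_i=(c_{n-i}\psi_x+c_{i-1}\psi_y)/c_n.\tag{2}$$

The equation at $x$ becomes $(\sigma V_x-E)\psi_x-c_n^{-1}\sum_{y\sim x}(c_{n-1}\psi_x+\psi_y)=0$. Multiply by $a$ and conjugate by the signs. ∎

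With $E=-2\cos\theta$ and $\vartheta=(n+1)(\theta-\theta_j)$, one finds

$$a=\sin\vartheta/\sin\theta,\qquad b=6(1-\cos\vartheta)-2Ea.$$

Both vanish at $E_j$. We define the effective coupling and the distance from the renormalized band edge by

$$\lambda=\sigma|a|,\qquad k^2=b+m_0\lambda^2,\qquad m_0=(-\Delta)^{-1}_{00}\approx0.2527 .$$

We work in the regime

$$\lambda^2/C_0\le k^2\le C_0\lambda.\tag{3}$$

For fixed $n$ and $W$, we have $\lambda\asymp|E-E_j|$ near $E_j$. If $E_j=0$, then $b\sim a^2(3n-1)/(n+1)$, so (3) holds on both sides of $E_j$ for a suitable $C_0$. If $E_j\neq0$, then $b\sim-2E_ja$, so (3) holds on the side $|E|<|E_j|$.

### C. Resolvent-based measures of localization

Put $\ell=\ln(1/\lambda)$. We call the parameters *admissible* if $\lambda$ is below a threshold $\lambda_0(C_0)$, Eq. (3) holds, and

$$\lambda^{-4}\le L\le\exp\!\big(10^{-5}\ell^2/\ln\ell\big).\tag{4}$$

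The upper limit exceeds every power of $1/\lambda$ as $\lambda\to0$. The constants are not optimized.

**Proposition 2.** *Let the parameters be admissible, and let $\lambda^{-1/10}/(kL^3)\le\eta\le\lambda^4$. Let $G=(-\Delta+\lambda V-b-i\eta)^{-1}$ on $(\mathbb Z/L\mathbb Z)^3$. With probability at least $1-e^{-\ell^3}$, for all sites $x$ and all dual-lattice momenta $q$,*

$$\operatorname{Im}G_{xx}=\frac k{4\pi}\big(1+O(\lambda^{1/40})\big),\tag{5}$$

$$\frac1{L^3}\sum_{x,y}|G_{xy}|^2\,|e^{iq\cdot x}-e^{iq\cdot y}|^2\ge\ell^{-C}\,\frac k\eta\,\min\Big\{1,\frac{k|q|^2}{\lambda^2\eta}\Big\}.\tag{6}$$

*The constants depend only on $C_0$.*

Equation (5) limits the weight of an eigenvector on one site. Equation (6) forces the resolvent to spread over a diffusive distance.

## III. Results

### A. Extended eigenvectors

**Theorem 3.** *Fix $n$ and $C_0$. For all large even $L$, uniformly in $W>0$, the following holds with probability at least $1-L^{-10}$, simultaneously for all admissible $E\in(-2,2)$.*

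1. *$H_L$ has an eigenvalue within $8\lambda^{-1/10}/(k|a|L^3)$ of $E$.*
2. *If $E$ is an eigenvalue, every normalized eigenvector $\psi$ at $E$ satisfies*

$$\max_{x\ \rm cube}|\psi_x|^2\le\frac{\lambda^{-1/10}}{L^3}\sum_{y\ \rm cube}|\psi_y|^2,\qquad \max_{\rm all\ sites}|\psi|^2\le\frac{C_n\,\lambda^{-1/10}}{a^2L^3}.$$

*Proof.* Put $A=-\Delta+\sigma aV$ and $\eta=\lambda^{-1/10}/(kL^3)$. Since $V$ is symmetric, Proposition 2 applies for either sign of $a$.

Apply it at heights $\eta$ and $8\eta$ on an $L^{-10}$-net of the admissible pairs $(\sigma a,b)$. The net has $O(L^{20})$ points, and (4) gives $\ell^3\ge(\ln L)^{3/2}$, so the union bound suffices. Since $\eta\ge L^{-3}$, the resolvent identity extends the estimate off the net. Thus $k/13\le\operatorname{Im}G_{xx}\le k/12$ at both heights, for all admissible $E$.

Suppose $A$ had no eigenvalue within $8\eta$ of $b$. The spectral theorem would give $\operatorname{Im}G_{xx}(\eta)\le\frac14\operatorname{Im}G_{xx}(8\eta)$, a contradiction. By Lemma 1, either $E$ is an eigenvalue of $H_L$ or $\|(H_L-E)^{-1}\|\ge|a|/(8\eta)$. This proves part 1.

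Up to signs, the cube part $\phi$ of an eigenvector solves $A\phi=b\phi$. Hence $|\phi_x|^2\le\eta\operatorname{Im}G_{xx}\|\phi\|^2$, which gives the first bound of part 2. Equation (2) gives the second. ∎

In particular, fix any $W$ and any small $\kappa>0$. On the sides of $E_j$ identified in Sec. II B, all eigenvectors with $|E-E_j|\asymp L^{-\kappa}$ satisfy $\max|\psi|^2\le L^{-3+3\kappa}$. In this finite-volume sense, a localization length that diverges only as a power is excluded.

### B. Diffusive spreading

On the infinite lattice, start the particle on the cube site $0$. This state is orthogonal to every CLS. Define

$$\langle|x|^\alpha\rangle_\tau=\frac2\tau\int_0^\infty e^{-2t/\tau}\;\mathbb E\sum_x|x|^\alpha\,|\langle x|e^{-iHt}|0\rangle|^2\,dt .$$

**Theorem 4.** *For every $n\ge1$ and every $W>0$ there are $C$ and $\tau_0$ such that, for $0<\alpha\le2$ and $\tau\ge\tau_0$,*

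$$\langle|x|^\alpha\rangle_\tau\ge\tau^{\alpha/2}\exp\!\big(-C\sqrt{\ln\tau\,\ln\ln\tau}\big).$$

*Proof.* Let $\eta=1/\tau$, and take an even $L\in[\tau^2,\tau^2+2]$. Choose an interval $I$ next to a flat band, on a side where (3) holds, in which $\lambda e^{\ell_1}$ runs over $[1,2]$. Here $\ell_1=10^3\sqrt{\ln\tau\ln\ln\tau}$. Then $|I|\asymp|a|\asymp\lambda$, and Proposition 2 applies at each $E\in I$ when $\tau$ is large.

Let $z=E+i\eta$ and $Y=-\Delta+\sigma a(z)V-b(z)$. By Lemma 1, the cube block $\mathcal G$ of $(H_L-z)^{-1}$ is $a(z)Y^{-1}$ up to signs. Put $G=(-\Delta+\sigma a(E)V-b(E)-i\eta)^{-1}$.

Since $\|Y-G^{-1}\|\le C\eta$, both $GY$ and $YG$ have norm at most $C$. For any diagonal matrix $u$ we have $[u,Y]=[u,G^{-1}]$, and therefore

$$[u,G]=(GY)\,[u,Y^{-1}]\,(YG).$$

Take $u=e^{iq\cdot x}$ with $|q|\asymp\eta^{1/2}$, and compare Hilbert–Schmidt norms. Equation (6) and translation invariance give

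$$\mathbb E\sum_x|\mathcal G_{x0}|^2\,|1-e^{iq\cdot x}|^2\ge c\,\ell^{-C}a^2k/\eta .$$

By the Combes–Thomas estimate [15], passing to the infinite lattice changes the left side by at most $\tau^Ce^{-c\tau}$.

Now use $|1-e^{iq\cdot x}|^2\le4(|q||x|)^\alpha$ and Parseval's identity:

$$\langle|x|^\alpha\rangle_\tau\ge\frac\eta\pi\int_I\mathbb E\sum_{x\ \rm cube}|x|^\alpha|\mathcal G_{x0}|^2\,dE\ge c\,\tau^{\alpha/2}\,\ell_1^{-C}e^{-4\ell_1}.$$

This is the claimed bound. ∎

### C. The Lieb lattice $\mathcal L_3(1)$

Here $a=E$ and $b=E^2$, so

$$\lambda=W|E|/\sqrt{12},\qquad k^2=E^2(1+m_0W^2/12).$$

For $W\ge1$ and $\lambda\le1$, condition (3) holds with $C_0=13$. Admissibility then depends on $W$ and $E$ only through the product $W|E|$.

The same product governs localization. By Ref. [2], the fractional moments of the resolvent of (1) decay exponentially once $W|E|$ exceeds an absolute constant. This suggests $W_c\propto1/|E|$. The published values $W_c(1)=16.38$ and $W_c(0.4)=40.29$ [4] give $|E|W_c=16.38$ and $16.12$, consistent with that law.

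Reference [4] also reports an "inverse" transition at $E=0.4$ as $W\to0$. Lemma 1 maps this regime to weak disorder at a fixed energy inside the Anderson band, which is the setting of Ref. [12]. This points to a finite-size effect.

### D. The Lieb lattice $\mathcal L_3(2)$ and beyond

For $n=2$ and $E_j=1$,

$$a=E^2-1,\qquad b=(E-1)(E-2)(E+3).$$

Thus $b<0$ for $1<E<2$, the interval in which Ref. [4] observes inverse behavior. In this case $k^2$ changes sign at

$$W_{\rm inv}^2=\frac{12|b|}{m_0a^2}\sim\frac{12}{m_0(E-1)}\qquad(E\downarrow1).$$

Fix $\kappa>0$ and take $E$ close to $1$. For $(1+\kappa)W_{\rm inv}\le W\le W_{\rm inv}/\kappa$, condition (3) holds, and Theorem 3 gives extended eigenvectors at all sizes (4). For $\kappa W_{\rm inv}\le W\le(1-\kappa)W_{\rm inv}$, the operator (1) lies in the region $k^2\le-\lambda^{4-\epsilon}$, where Elgart [16] proved localization for the weakly disordered Anderson model.

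The same change of sign occurs on the side $|E|>|E_j|$ of every nonzero flat band of $\mathcal L_3(n)$.

## IV. Conclusions

The delocalization seen in Ref. [4] persists at every disorder strength, far beyond the sizes that can be simulated. It extends over superpolynomial lengths and gives at least the diffusive transport exponent on the infinite lattice.

We have not shown that states at a fixed $E\ne E_j$ remain extended as $L\to\infty$. Divergence of the mobility edge in the spectral sense therefore remains open. A proof would require treating rare regions, as in Ref. [10], in the regime (3).

## Supplemental Material: proof of Proposition 2

### S1. The free resolvent

We write $X\lesssim Y$ for $X\le C\ell^CY$, with $C$ depending only on $C_0$. Concentration inequalities are applied with failure probability $e^{-\ell^4}$, and union bounds involve $e^{O(\ell^2)}$ events. Set

$$\varepsilon=\lambda^{1/40},\qquad\delta=\varepsilon^{1/2},\qquad R=\varepsilon^{-4},\qquad r=\lceil R^2\rceil .$$

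The symbol $|\cdot|_\mu$ is the $\ell^\mu$ norm, $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|$ is the operator norm. Functions are identified with diagonal matrices, and $\circ$ is the entrywise product.

On $\mathbb Z^3$ we use the standard threshold expansion

$$(-\Delta-z)^{-1}_{00}=m_0+i\sqrt z/(4\pi)+O(|z|).$$

When $\operatorname{Im}z\ge c\lambda^3$ and $L\ge\lambda^{-4}$, the Combes–Thomas estimate shows that periodization introduces errors of only $O(e^{-c/\lambda})$. We may therefore evaluate the free quantities below by integrals.

Let $m(z)$ be the diagonal resolvent entry on the torus. The map $z\mapsto b+i\eta+\lambda^2m(z)$ preserves the set $\{|z-k^2|\le k^2/2,\ \operatorname{Im}z\ge\lambda^2k/100\}$. It therefore has a fixed point $z_0$ there. Write $m=m(z_0)=m'+ih$. Then

$$h=\frac k{4\pi}\big(1+O(\lambda^{1/2})\big),\qquad \operatorname{Im}z_0=hs_0,\qquad s_0=\lambda^2+\eta/h\le2\lambda^2 .$$

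In particular, $\lambda\lesssim h\lesssim\lambda^{1/2}$.

Put $M=(-\Delta-z_0)^{-1}$ and $N=(-\Delta+R^{-2})^{-1}$. The function

$$\chi(q)=s_0\sum_x|M_{0x}|^2e^{iq\cdot x}$$

is real. By Ward's identity it is the characteristic function of a probability distribution.

**Lemma S1.** *The following bounds hold.*

- *(a) $|Ne_x|^2\lesssim R$ and $|Ne_x|_4\lesssim1$. Also $|(M-N)e_x|_\infty\lesssim R^{-1}$ and $|(M-N)e_x|_4^4\lesssim R^{-1}$.*
- *(b) $s_0\|M\circ M\|\lesssim\lambda^{1/2}$.*
- *(c) $|\chi(q)|\lesssim\lambda^2/|q|$ and $1-\chi(q)\gtrsim\min\{1,|q|^2/\lambda^4\}$.*

*Proof.* Let $e(p)=\sum_j(2-2\cos p_j)$, so that $\hat M=1/(e-z_0)$. We first show

$$\int|\hat M(p)|\,|\hat M(p+q)|\,dp\lesssim1/|q|.\tag{S1}$$

We have $\int|\hat M|\lesssim1$, and $\hat M$ is bounded outside $\{|p|_\infty\le1/4\}$. So we may assume that both $p$ and $p+q$ lie in this cube.

In the variables $y_j=\sin(p_j+q_j/2)$,

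$$e(p+q)-e(p)=4\sum_j y_j\sin\tfrac{q_j}2,\qquad e(p+q)+e(p)=12-4\sum_j\sqrt{1-y_j^2}\,\cos\tfrac{q_j}2 .$$

The difference is linear, with gradient of size $\asymp|q|$, and the sum is uniformly convex. On a convex planar set, a uniformly convex function takes values in an interval $J$ on an area $O(|J|)$. This follows in polar coordinates about its minimizer. Hence $(e(p),e(p+q))$ has joint density $O(1/|q|)$, which proves (S1).

(a) The bounds on $N$ follow from Plancherel and Hausdorff–Young. Next, $\hat M-\hat N=(z_0+R^{-2})\hat M\hat N$.

On $\{e>2k^2\}$ this is $O\big(|p|^{-2}(1+R^2|p|^2)^{-1}\big)$. Its $L^1$ norm is $O(R^{-1})$ and its $L^{4/3}$ norm is $O(R^{-1/4})$, so Hausdorff–Young applies.

On $\{e\le2k^2\}$ it is $O(|\hat M|)$, with $L^1$ norm $\lesssim k$. By (S1), the fourth power of the $\ell^4$ norm of this part is $\lesssim\int_{|q|\le Ck}|q|^{-2}dq\lesssim k$. Finally, $k\le R^{-1}$.

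(b) For $|q|_\infty>\pi/2$, use (S1). Otherwise write $\hat M=i\int_0^\infty e^{it(z_0-e)}dt$ and integrate over $p$. The symbol of $M\circ M$ is then bounded by

$$\iint e^{-hs_0(t+t')}\prod_j\big|J_0(2|t+t'e^{iq_j}|)\big|\,dt\,dt'\lesssim(hs_0)^{-1/2}.$$

Here we used the Bessel bound $|J_0(t)|\le C(1+t)^{-1/2}$.

(c) The first bound is (S1). It gives $\chi\le1/2$ for $|q|\ge q_0$, with some $q_0\lesssim\lambda^2$. For smaller $q\neq0$, use $1-\chi(jq)\le j^2(1-\chi(q))$ with $j=\lceil q_0/|q|\rceil$. ∎

For $q\ne0$ and $0<s\le s_0$, define the Fourier multipliers

$$\Theta=\frac{\chi}{s_0(1-\chi)},\qquad\bar D=\frac1{s(1+s\Theta)},\qquad\bar T=\frac1s-\bar D .$$

Set $\bar D(0)=0$ and $q_s=\lambda\sqrt s$. Since $s\Theta\ge-1/2$, part (c) yields

$$\frac1{\bar D(q)}\lesssim s\Big(1+\frac{q_s^2}{|q|^2}\Big),\qquad \bar D\le\frac2s,\qquad |s\bar T(q)|\lesssim\min\Big\{1,\frac{q_s}{|q|}\Big\}.\tag{S2}$$

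### S2. The flow

We use Bass's embedding [17]. Let $f$ be the increasing odd function that maps a standard Gaussian to the uniform law on $[-\sqrt3,\sqrt3]$. It is bounded, with bounded derivatives of every order.

Take independent Brownian motions $B_x(t)$, $0\le t\le1$, and realize $V_x=f(B_x(1))$. Write the conditional mean and variance of $V_x$ at time $t$ as

$$X_x=f_t(B_x(t)),\qquad v_x=v_t(B_x(t)).$$

The function $f_t$ is odd and $v_t$ is even. Both have bounded derivatives, also in $t$.

Put $\rho_x=f_t'(B_x)^2$ and $\bar\rho=\mathbb E\rho_x$. Then $\bar\rho\asymp1$, because $\bar\rho\ge(\mathbb Ef'(B_x(1)))^2$. Also $dv_x=v_t'\,dB_x-\rho_x\,dt$.

Define

$$s=\eta/h+\lambda^2\mathbb Ev_x,\qquad G_t=(-\Delta+\lambda X-\lambda^2m'v-b-ihs)^{-1}.$$

Then $G_0=M$, and $G_1$ is the resolvent of Proposition 2. Since $ds=-\lambda^2\bar\rho\,dt$,

$$\lambda^2\int_0^t s^{-1}dt'\le C\ell^2,\qquad\lambda^2\int_0^ts^{-1-\beta}dt'\lesssim s(t)^{-\beta}\quad(\beta=\tfrac12,1,2).$$

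With $g_z=Ge_z$ and $\gamma_z=f_t'(B_z)-\lambda m'v_t'(B_z)$, Itô's formula gives

$$dG=-\lambda\sum_z\gamma_zg_zg_z^{\mathsf T}\,dB_z+\lambda^2G\omega G\,dt,\qquad\omega_z=\gamma_z^2G_{zz}-m'\rho_z-ih\bar\rho .\tag{S3}$$

We separate the large real fluctuation $\xi$ from the diagonal:

$$G_{xx}=m+\xi_x+w_x,\qquad\xi_x=-\lambda\sum_zN_{xz}^2X_z .$$

Then $\omega=\zeta+\gamma^2w$, where

$$\zeta=\gamma^2\xi+m'(\gamma^2-\rho)+ih(\gamma^2-\bar\rho).$$

Put $F=G-N$, $K=G\circ G$ and $T_{xy}=|G_{xy}|^2$. Let $d_x=\sum_yT_{xy}$ and $D=\operatorname{diag}(d)-T$. For real $u$,

$$\langle u,Du\rangle=\tfrac12|[u,G]|^2 .$$

Write $\mathcal E=\langle u,\bar Du\rangle$. We stop the flow when one of the following bounds is first saturated:

$$|w|_\infty\le\varepsilon h,\qquad s\max_x|Fe_x|_4^4\le\varepsilon^3h^2,\qquad s\|K\|\le\delta,\qquad\sup_u\frac{|\langle u,(D-\bar D)u\rangle|}{\mathcal E}\le\delta .\tag{S4}$$

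The supremum runs over nonconstant $u$. At $t=0$ we have $w=0$ and $D=\bar D$, and Lemma S1 makes the other two bounds strict.

All estimates below hold up to the stopping time. Ward's identity reads $d_x=\operatorname{Im}G_{xx}/(hs)$. Since $\xi$ is real, it gives

$$d_x=|g_x|^2=\frac{1+O(\varepsilon)}s,\qquad\|G\|\le\frac1{hs},\qquad s\|T-\bar T\|\le C\delta .\tag{S5}$$

We use the following matrix Freedman inequality (cf. Ref. [18]). Let $Y_z(t)$ be adapted $n'\times n'$ matrices satisfying

$$\int\Big(\Big\|\sum_z Y_zY_z^*\Big\|+\Big\|\sum_z Y_z^*Y_z\Big\|\Big)dt\le\nu .$$

Then

$$\mathbb P\Big(\sup_t\Big\|\sum_z\int_0^tY_z\,dB_z\Big\|\ge x\Big)\le2n'e^{-x^2/2\nu}.\tag{S6}$$

To see this, let $\mathcal M$ be the Hermitian dilation of the integral, and let $\nu_t$ be the running value of the integral bounded by $\nu$. Itô's formula and $\partial_\theta^2\operatorname{Tr}e^{X+\theta Y}|_{\theta=0}\le\operatorname{Tr}e^XY^2$ make $\operatorname{Tr}e^{\theta\mathcal M-\theta^2\nu_t/2}$ a supermartingale.

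For scalar martingales we apply (S6) at dyadic levels of the quadratic variation. This gives, for all $t$,

$$|\mathcal M_t|^2\lesssim\langle\mathcal M\rangle_t+L^{-10}.\tag{S7}$$

### S3. Smoothness and averaging

Define $|\psi|_*=|\psi|+\lambda^{-1/2}|\nabla\psi|$, where $\nabla$ is the lattice gradient.

We have $G=(-\Delta+\lambda)^{-1}(1+YG)$ with $Y$ diagonal and $\|Y\|\le C\lambda$. The kernel of $\nabla(-\Delta+\lambda)^{-1}$ has $\ell^1$ norm $O(\lambda^{-1/2})$, by the heat-kernel bound $|\nabla e^{t\Delta}e_0|_1\le Ct^{-1/2}$. Apply this first to columns and then to rows, using $s\le2\lambda^2$. For neighbors $z,z'$ we obtain

$$|G\phi|_*\lesssim|G\phi|+\lambda^{-1}|\phi|,\qquad|g_z|_*\lesssim s^{-1/2},\qquad|g_z-g_{z'}|\lesssim(\lambda/s)^{1/2}.\tag{S8}$$

**Lemma S2.** *With high probability, for all $t$ and all $\phi,\psi,\Phi$,*

$$|\phi^{\mathsf T}\zeta\psi|\lesssim R^{-2}h\,|\phi|_*|\psi|_*,\qquad\Big|\sum_z(\gamma_z^2-\bar\rho)\Phi_z\Big|\lesssim R^{-2}\big(|\Phi|_1+\lambda^{-1/2}|\nabla\Phi|_1\big).$$

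*Proof.* Let $P$ be the sliding average over a cube of side $r$. Consider the three fields

$$z\mapsto\gamma_z^2X_{z+y}\ \ (y\text{ fixed}),\qquad(\gamma_z^2-\rho_z)/\lambda,\qquad\gamma_z^2-\bar\rho .$$

Each is bounded. Each has mean $O(\lambda)$, by independence and parity. Each Brownian motion enters at most two of its values.

The bounded-differences inequality shows that their $P$-averages are $\lesssim r^{-3/2}+\lambda\lesssim R^{-3}$. A time net and Hölder continuity of the paths make this uniform in $t$.

Since $\sum_yN_{0y}^2\lesssim R$ and $\lambda\lesssim h$, it follows that $|\zeta|_\infty\lesssim hR$ and $|P\zeta|_\infty\lesssim hR^{-2}$. For every $\Phi$,

$$\Big|\sum_z\zeta_z\Phi_z\Big|\le|P\zeta|_\infty|\Phi|_1+Cr|\zeta|_\infty|\nabla\Phi|_1 .$$

Take $\Phi_z=\phi_z\psi_z$ and use $rR\lambda^{1/2}\lesssim R^{-2}$. The second claim follows in the same way. ∎

Together with (S4), this gives $|\phi^{\mathsf T}\omega\psi|\lesssim\varepsilon h|\phi|_*|\psi|_*$. By (S8),

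$$|G\omega\psi|\lesssim\frac\varepsilon s|\psi|_*,\qquad|G\omega g_x|\lesssim\varepsilon s^{-3/2},\qquad|(G\omega G)_{xy}|\lesssim\frac{\varepsilon h}s,\qquad|(G\zeta G)_{xx}|\lesssim\frac{h}{R^2s}.\tag{S9}$$

**Lemma S3.** *For real $u$, put $\Psi_z=[u,g_zg_z^{\mathsf T}]$. Then*

$$|[u,G\omega G]|\lesssim\frac\varepsilon s\,\mathcal E^{1/2},\qquad\sum_z\big(|\Psi_z|^2+\lambda^{-1}|\nabla_z\Psi_z|^2\big)\lesssim\frac{\mathcal E}s .$$

*Proof.* Split $u=u_1+u_2$, where $u_1$ contains the momenta $|q|\le\lambda$. By (S2),

$$s^{-1}\big(\lambda^{-2}|\nabla u_1|^2+|u_2|^2\big)\lesssim\mathcal E .$$

Let $Z=uG-Gu_1=[u_1,G]+u_2G$. Equations (S4) and (S5) give $|Z|^2\lesssim\mathcal E$. Moreover,

$$Z^{\mathsf T}=G\big(u_2+[\Delta,u_1]G\big),\qquad|[\Delta,u_1]G|^2\lesssim|\nabla u_1|^2/s .$$

So (S8) yields $\sum_x|Z^{\mathsf T}e_x|_*^2\lesssim\mathcal E$.

The first claim now follows from (S9) and the identity $[u,G\omega G]=Z\omega G-(Z\omega G)^{\mathsf T}$.

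For the second, write $\Psi_z=(Ze_z)g_z^{\mathsf T}-g_z(Ze_z)^{\mathsf T}$. Apply the product rule, the bound on $Z$, and the last bound in (S8). ∎

**Lemma S4.** *For every matrix $Y$,*

$$\sum_{x,z}T_{xz}|(YG)_{xz}|^2\lesssim\varepsilon^{3/2}s^{-2}|Y|^2 .$$

*Proof.* With $\theta=\varepsilon^{3/2}h^2$ we have $T_{xz}\le2\theta+2N_{xz}^2+2|F_{xz}|^4/\theta$. For the first term use $|YG|\le|Y|/(hs)$.

For the other two use $|(YG)_{xz}|^2\lesssim|Y^{\mathsf T}e_x|^2/s$. They contribute $\lesssim(R+\varepsilon^{3/2}/s)|Y|^2/s$, and $sR\le\varepsilon^{3/2}$. ∎

### S4. Improving the four bounds

Divide $[0,1]$ into $O(\ell^2)$ intervals $[t_j,t_{j+1}]$, on each of which $s$ falls by at most a factor of two.

**1. The Laplacian $D$.** By (S3), the drift of $\langle u,Du\rangle$ is $\lambda^2$ times

$$\operatorname{Re}\big\langle[u,G],[u,G\omega G]\big\rangle+\tfrac12\sum_z\gamma_z^2|\Psi_z|^2 .$$

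The first term is $\lesssim\varepsilon\mathcal E/s$ by Lemma S3. In the second, Lemmas S2 and S3 with $\Phi_z=|\Psi_z|^2$ replace $\gamma_z^2$ by $\bar\rho$, with a smaller error.

Expanding $u_x-u_y=(u_x-u_z)-(u_y-u_z)$ gives

$$\tfrac12\sum_z|\Psi_z|^2=\sum_zd_z\sum_xT_{xz}(u_x-u_z)^2-|Du|^2 .$$

With (S5), we obtain

$$dD=\lambda^2\bar\rho\,(2D/s-D^2)\,dt+\lambda^2\mathcal R\,dt+\lambda\sum_z\gamma_zD^z\,dB_z .$$

Here $|\langle u,\mathcal Ru\rangle|\lesssim\varepsilon\mathcal E/s$, and

$$(D^zu)_x=-2\operatorname{Re}\big[G_{xz}\,([u,G^*]G)_{xz}\big].$$

All these matrices are symmetric and annihilate constants. We work on the mean-zero subspace.

For a mean-zero vector $\phi$, splitting (S2) at $|q|=q_s$ gives

$$\langle\phi,\bar D^{-1}\phi\rangle\lesssim s|\phi|^2+sq_s^3|\phi|_1^2 .$$

Lemma S4 gives $\sum_z|D^zu|^2\lesssim\varepsilon^{3/2}s^{-2}\mathcal E$. Cauchy–Schwarz and (S5) give $\sum_z|D^zu|_1^2\lesssim h^{-2}s^{-3}\mathcal E$. In three dimensions,

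$$q_s^3/(sh^2)=\lambda^3\sqrt s/h^2\lesssim\lambda^2 .\tag{S10}$$

Consequently,

$$\Big\|\sum_z(\bar D^{-1/2}D^z\bar D^{-1/2})^2\Big\|\lesssim\varepsilon^{3/2}/s .\tag{S11}$$

Put $Q=s^2\bar D=(1/s+\Theta)^{-1}$ and $\Xi=s^2(D-\bar D)$. Then $\Xi(0)=0$ and $dQ=-\lambda^2\bar\rho\,s^{-2}Q^2dt$. The terms linear in $\Xi$ cancel in

$$d(Q^{-1}\Xi Q^{-1})=Q^{-1}\Big[-\lambda^2\bar\rho\,s^{-2}\Xi^2\,dt+\lambda^2s^2\mathcal R\,dt+\lambda s^2\sum_z\gamma_zD^z\,dB_z\Big]Q^{-1}.$$

Integrate, and multiply on both sides by $Q_t^{1/2}$. The multipliers $Q_t$ commute and decrease with $t$. Also $\|Q^{-1/2}\Xi^2Q^{-1/2}\|\le2\delta^2s$. Hence the drift contributes $\lesssim\delta^2+\varepsilon$.

On each time interval, $Q_{t_j}\le3Q_t$. Apply (S6) and (S11) to the martingale on that interval, normalized by $Q_{t_j}^{1/2}$ on both sides. Its contribution is $\lesssim\varepsilon^{3/4}$. This way of controlling a Laplacian relative to a reference form is due to Kyng and Sachdeva [19].

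Summing over the intervals gives

$$\|\bar D^{-1/2}(D-\bar D)\bar D^{-1/2}\|\lesssim\varepsilon^{3/4}.$$

**2. The matrix $K$.** With $K^z=G\circ(g_zg_z^{\mathsf T})$,

$$dK=-2\lambda\sum_z\gamma_zK^z\,dB_z+\lambda^2\big[2G\circ(G\omega G)+K\gamma^2K\big]dt .$$

By Schur's test, (S4) and (S9), the bracket has norm $\lesssim(\varepsilon+\delta^2)/s^2$.

Since $(K^zu)_x=G_{xz}(GuG)_{xz}$, Lemma S4 with $Y=Gu$ gives

$$\sum_z|K^zu|^2\lesssim\varepsilon^{3/2}s^{-3}|u|^2 .$$

The adjoints obey the same bound, because $K^z$ is symmetric. Apply (S6) on each time interval and use Lemma S1(b). This yields $s\|K\|\lesssim\varepsilon^{3/4}$.

**3. The fourth moments.** Write $F=(M-N)+\mathcal D+\mathcal M$, where $\mathcal D$ and $\mathcal M$ are the drift and martingale parts of (S3).

Lemma S1(a) gives $s|(M-N)e_x|_4^4\lesssim\varepsilon^4h^2$. By (S9), the entries of $\mathcal D$ are $\lesssim\varepsilon h$, and $|\mathcal De_x|\lesssim\varepsilon s^{-1/2}$. Therefore $s|\mathcal De_x|_4^4\lesssim\varepsilon^4h^2$.

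The quadratic variation of $\mathcal M_{xy}$ is at most $C\lambda^2\int(T^2)_{xy}\,dt$. So (S7) gives

$$|\mathcal Me_x|_4^2\lesssim\lambda^2\int_0^t|T^2e_x|\,dt'+L^{-8}.\tag{S12}$$

We have the entrywise bound $Te_x\le2\phi+2\psi$, with $\phi_y=N_{xy}^2$ and $\psi_y=|F_{xy}|^2$. By Lemma S1(a) and (S4),

$$|Te_y|\lesssim1+\varepsilon^{3/2}hs^{-1/2}.\tag{S13}$$

Since $|\phi|_1\lesssim R$ and $hs^{-1/2}\gtrsim1$, it follows that $s|T\phi|\lesssim\lambda^2R\,hs^{-1/2}$.

Next, $|\psi|\le\varepsilon^{3/2}hs^{-1/2}$ and $|\psi|_1\lesssim1/s$. Use (S5), and split the momenta in (S2) at $q_s/\delta$:

$$s|T\psi|\lesssim\delta|\psi|+\big(q_s^3\delta^{-3}+L^{-3}\big)^{1/2}|\psi|_1\lesssim\varepsilon^2hs^{-1/2}.$$

The last step uses (S10) and $L^3sh^2\ge L^3\eta h\gtrsim\varepsilon^{-4}$.

Thus $|T^2e_x|\lesssim\varepsilon^2hs^{-3/2}$. Inserting this in (S12) and adding the three parts of $F$, we obtain

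$$s|Fe_x|_4^4\lesssim\varepsilon^4h^2 .$$

Equation (S13) also gives $(T^2)_{xy}\lesssim1+\varepsilon^3h^2/s$. Hence $|\mathcal M_{xy}|\lesssim h$, and all entries of $F$ are $\lesssim R^{-1}$.

**4. The diagonal.** From (S3) and the definition of $\xi$,

$$dw_x=-\lambda\sum_z\big(\gamma_zG_{xz}^2-f_t'(B_z)N_{xz}^2\big)dB_z+\lambda^2\big[(K\gamma^2w)_x+(G\zeta G)_{xx}\big]dt .$$

Here $\gamma_z-f_t'(B_z)=O(\lambda)$ and $G_{xz}^2-N_{xz}^2=2N_{xz}F_{xz}+F_{xz}^2$. The quadratic variation is therefore

$$\lesssim\lambda^2\int\big(\lambda^2+R^{-1}+\varepsilon^3h^2/s\big)\,dt\lesssim\varepsilon^3h^2 .$$

By (S7) and (S9),

$$w(t)=w^0(t)+\lambda^2\int_0^tK\gamma^2w\,dt',\qquad|w^0|_\infty\lesssim\varepsilon^{3/2}h .$$

The operator $K$ has norm at most $2/s$ on $\ell^\infty$ and at most $\delta/s$ on $\ell^2$. By Riesz–Thorin interpolation, its norm on $\ell^\mu$ is at most $2\delta^{2/\mu}/s$.

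Choose $\mu=480\,(\ln L)/\ell$. Then $L^{3/\mu}=\varepsilon^{-1/4}$, and the upper limit in (4) gives $\delta^{2/\mu}\le\ell^{-5}$. Gronwall's inequality in $\ell^\mu$ yields

$$|w|_\infty\le e^{C\ell^{-3}}L^{3/\mu}\sup_t|w^0|_\infty\lesssim\varepsilon^{5/4}h .$$

**5. Conclusion.** Each bound in (S4) has been improved by a positive power of $\lambda$, which outweighs every power of $\ell$. By continuity, the flow reaches $t=1$ without stopping, with probability at least $1-e^{-\ell^3}$.

At $t=1$ we have $s=\eta/h$ and $\operatorname{Im}G_{xx}=h+\operatorname{Im}w_x$, which proves (5). Apply the last bound of (S4) to the real and imaginary parts of $e^{iq\cdot x}$. The left side of (6) is then at least $\bar D(q)$, and (S2) proves (6). ∎

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
3. J. Liu, X. Mao, J. Zhong and R. A. Römer, Phys. Rev. B **102**, 174207 (2020).
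4. J. Liu, C. Danieli, J. Zhong and R. A. Römer, Phys. Rev. B **106**, 214204 (2022); arXiv:2209.14650.
5. S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, arXiv:math-ph/0405024.
6. A. Elgart and S. Sodin, arXiv:1409.8009.
7. P. D. Hislop, W. Kirsch and M. Krishna, arXiv:2401.07262.
8. L. Erdős, M. Salmhofer and H.-T. Yau, arXiv:math-ph/0502025.
9. A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.
10. OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.
11. Y. Gao, arXiv:2612.44282.
12. F. Yang and J. Yin, arXiv:2612.36895.
13. P. von Soosten and S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. **24** (2019).
14. Y. Wang, L. Zhang, Y. Wan, Y. He and Y. Wang, arXiv:2209.14741.
15. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
16. A. Elgart, arXiv:0804.3347.
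17. R. F. Bass, *Skorokhod imbedding via stochastic integrals*, Séminaire de Probabilités XVII (1983).
18. J. A. Tropp, Electron. Commun. Probab. **16**, 262 (2011).
19. R. Kyng and S. Sachdeva, *Approximate Gaussian elimination for Laplacians: fast, sparse, and simple*, FOCS (2016).
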